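\documentclass[prd,amsmath,amssymb]{revtex4}
\newtheorem{result}{Result}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Sd}{S_{\rm dec}}
\newcommand{\Sc}{S_{\rm coh}}
\newcommand{\Sq}{S_{\rm sq}}

\begin{document}

\title{Squeezing of the gluon state and its decoherence entropy in heavy-ion collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the von Neumann entropy released by decoherence of the Glasma without assuming that the gluon state stays coherent.
For quantum Yang-Mills dynamics on a finite non-compact lattice, static or expanding, we prove that the entropy of highly occupied modes equals the known coherent-state value plus the logarithm of a determinant built from the classical stability matrix.
The error vanishes at weak coupling $g$, up to times of order $\ln(1/g)$.
For almost every Fock basis near the perturbative one, the new term grows at the Kolmogorov-Sina\"i rate, with all correlations between modes included.
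We also prove that classical longitudinal fluctuations are not needed for entropy production.
Without them, the entropy is bounded below by a quantity growing at the Kolmogorov-Sina\"i rate of the modes with nonzero longitudinal momentum, to which the coherent-state prescription assigns no entropy.
For a homogeneous color-magnetic field, that prescription is shown to be too small by a factor proportional to the volume.
\end{abstract}

\maketitle

\section{Introduction}

The matter produced in heavy-ion collisions (HIC) at the Relativistic Heavy-Ion Collider and the Large Hadron Collider behaves as a fluid after about $1~{\rm fm}/c$~\cite{HK}.
A fluid of low viscosity generates little entropy, so most of the observed entropy must be created before that time.

The earliest stage is described by the Glasma, a configuration of strong longitudinal color fields obeying the classical Yang-Mills (CYM) equation~\cite{MV}.
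It is unstable~\cite{RV,BSSS} and chaotic.
A finite fraction of its Lyapunov exponents are positive, and their sum, the Kolmogorov-Sina\"i (KS) rate $\Lambda_{\rm KS}$, is extensive~\cite{Iida13}.
The leading exponent of the expanding Glasma has been measured recently~\cite{PAL}.

Zurek and Paz argued that Lyapunov exponents also govern the entropy produced by decoherence~\cite{ZP}.
For quadratic Hamiltonians, growth at the KS rate is known for the Husimi-Wehrl entropy~\cite{KMOS} and for the entanglement entropy~\cite{BHY}, and the latter result has been carried over to semiclassical many-body systems~\cite{LP}.
Linear growth of the Shannon entropy in Fock space was obtained from a cascade model in Ref.~\cite{FI}.
For Yang-Mills fields, the Husimi-Wehrl entropy has been computed numerically in static~\cite{Tsukiji} and expanding~\cite{Matsuda} geometries.
These computations evolve the Wigner function classically and use a product ansatz that drops correlations between modes.

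A von Neumann entropy arises when the gluon density matrix loses its off-diagonal elements in the Fock basis~\cite{FMS,Duan}.
Iida, Kunihiro, Ohnishi and Takahashi~\cite{IKOT} proposed a way to follow this decoherence entropy in time.
They take the state to be the coherent state centered on the CYM solution, which gives a sum $\Sc$ of Poisson entropies.
They found that $\Sc$ grows if classical longitudinal fluctuations are added to the initial fields, and stays almost constant otherwise.
They also suggested a connection with the KS rate.
The recent open-system treatment of Ref.~\cite{Coci} likewise starts from a coherent state and arrives at Poisson entropies.

A coherent state, however, does not stay coherent.
The instabilities that amplify classical perturbations also squeeze the quantum fluctuations, and this effect does not disappear as $g\to0$.
(A squeezed-state description of the Glasma, motivated by its multiplicity distribution, is discussed in Ref.~\cite{SRV}.)

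In this paper we remove the coherent-state assumption and determine the decoherence entropy $\Sd$ of the exact solution of the Schr\"odinger equation.
For highly occupied modes we prove
\begin{align}
\Sd=\Sc+\ln\left|\det\left(U+e^{2i\Theta}V^*\right)\right|+o(1)\qquad(g\to0),
\label{main0}
\end{align}
where $U$ and $V$ are the blocks of the classical stability matrix and $\Theta$ contains the phases of the classical modes.
We show that the new term generically grows at the KS rate.
We further show that entropy is produced even when the classical longitudinal fluctuations vanish.

Three of our tools are known: the Gaussian approximation of Hepp~\cite{Hepp}, the continuity of entropy under an energy constraint~\cite{Winter}, and the entropy of pair-squeezed vacua, familiar from cosmology~\cite{GG}.
The Gaussian estimate for the entropy of a single mode appears in Ref.~\cite{FMS}.
The new steps are a limit theorem for the joint distribution of all gluon numbers, with an error that stays controlled while the squeezing grows, and estimates of the determinant that are uniform in the squeezing.

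Section~II\,A formulates the dynamics, Sec.~II\,B derives Eq.~\eqref{main0}, and Sec.~II\,C describes the initial conditions and the range of validity.
In Sec.~III we obtain the growth of the entropy with and without longitudinal fluctuations.
Section~IV contains a summary.

\section{Decoherence entropy from quantum Yang-Mills dynamics}

\subsection{Formulation of Yang-Mills dynamics at weak coupling}

We use the non-compact SU(2) lattice theory of Ref.~\cite{IKOT}, on a periodic lattice with ${\cal V}$ sites and $N=9{\cal V}$ canonical pairs $(A^a_i,E^a_i)$.
With the coupling restored and $\hbar=1$,
\begin{align}
H&=\frac{1}{2\tau}\sum\left[E_x^2+E_y^2+\frac{F_{zx}^2+F_{zy}^2}{g^2}\right]
+\frac{\tau}{2}\sum\left[E_z^2+\frac{F_{xy}^2}{g^2}\right],\label{H}\\
F^a_{ij}&=g\,\partial_iA^a_j-g\,\partial_jA^a_i+g^2f^{abc}A^b_iA^c_j .
\end{align}
The sums run over sites and colors, and $\partial_i$ is the central difference.
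The static geometry is $\tau\equiv1$.
The expanding geometry is $\tau=\tau_0+t$ with $\tau_0>0$, and $z$ is then the rapidity.
The quadratic forms of $H$ are nonnegative, smooth in $t$, and have a common domain, so the unitary evolution exists~\cite{Kis}.
Classical solutions have the form $(A_c,E_c)/g$, where $(A_c,E_c)$ solves the CYM equation with $g=1$.

Let $j=(a,i,\vec k)$ label the modes.
In terms of unitary Fourier transforms, the annihilation operators are
\begin{align}
a_j=\frac{\omega_{\vec k}A^a_i(\vec k)+iE^a_i(\vec k)}{\sqrt{2\omega_{\vec k}}} .
\label{aj}
\end{align}
Any frequencies $\omega_{\vec k}=\omega_{-\vec k}>0$ are allowed, for instance $\omega_{\vec k}^2=\sum_i\sin^2k_i$ with a positive value assigned to the zero modes.
The classical value of $a_j$ is $\alpha_j=|\alpha_j|e^{i\theta_j}$, which is proportional to $1/g$.
We put $\Theta={\rm diag}(\theta_j)$.

The initial state $\psi(0)$ is the coherent state with amplitudes $\alpha_j(0)$, and $\psi(t)$ is its exact evolution under $H$.
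Throughout Secs.~II\,A and II\,B, $\psi(0)$ may also be any pure Gaussian state with the same mean and a $g$-independent covariance.
Complete decoherence at time $t$ leaves the von Neumann entropy
\begin{align}
\Sd=S[P]\equiv-\sum_nP(n)\ln P(n),\qquad P(n)=|\la n_1,\dots,n_N|\psi(t)\ra|^2 .
\end{align}
The entropy $\Sc$ of Ref.~\cite{IKOT} results when $\psi(t)$ is replaced by the coherent state $|\alpha(t)\ra$.

We take $g\le1/2$.
The letter $K$ denotes a bound of the form ${\rm const}\times(1+t)^p$, which may change from line to line.
It depends on the lattice, the frequencies, $\tau_0$, the initial covariance and an upper bound on the initial $(A_c,E_c)$, but not on $g$.
The frequencies may depend on time as long as $\omega_{\vec k}^{\pm1}\le K$.
The letter $C$ denotes a numerical constant.

The energy is conserved in the static case, and $\partial_tH\le H/\tau$ in the expanding case.
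In both cases $\la H\ra\le K/g^2$, and hence $\|E\psi\|\le K/g$.
Integrating $\dot A_{x,y}=E_{x,y}/\tau$ and $\dot A_z=\tau E_z$ gives $\|A\psi\|\le K/g$.
The same argument applies to the classical fields, so that
\begin{align}
\sum_j\la a_j^\dagger a_j\ra\le K/g^2,\qquad \sum_j|\alpha_j|^2\le K/g^2 .
\label{apriori}
\end{align}

Now expand $H$ to second order around the classical solution, and let $\psi_G(t)$ be the evolution of $\psi(0)$ under this quadratic Hamiltonian.
It is the Gaussian state characterized by
\begin{align}
a-\alpha=Ub+Vb^\dagger,\qquad
b=U^\dagger(a-\alpha)-V^T(a^\dagger-\alpha^*),\qquad b_l\psi_G=0 ,
\label{bog}
\end{align}
where the $b_l$ are canonical annihilation operators.
For a coherent initial state, the $N\times N$ matrices $U,V$ are given by the linearized CYM flow, $\delta\alpha(t)=U\delta\alpha(0)+V\delta\alpha(0)^*$.
They do not depend on $g$.
Like any Bogoliubov transformation, they can be written with unitary matrices $O,O'$ as
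\begin{align}
U=O\cosh r\,O',\qquad V=O\sinh r\,O'^*,\qquad r={\rm diag}(r_1\ge\dots\ge r_N\ge0).
\label{BM}
\end{align}
The numbers $e^{\pm r_i}$ are the singular values of the stability matrix.
When the limits exist, $\lambda_i=\lim_{t\to\infty}r_i/t$ are the nonnegative Lyapunov exponents, and $\Lambda_{\rm KS}=\sum_i\lambda_i$.
We define
\begin{align}
\kappa(t)=\max_{t'\le t}e^{r_1(t')} .
\end{align}

The part $R$ of $H$ that was dropped is $g$ times a cubic polynomial in $\delta A=A-A_c/g$, plus $g^2$ times a quartic one.
Their coefficients are bounded by $K$.
The variance of $\delta A$ in $\psi_G$ is at most $K\kappa^2$, so Wick's theorem gives $\|R\psi_G\|\le K(g\kappa^3+g^2\kappa^4)$.
Duhamel's formula, $\|\psi-\psi_G\|\le\int_0^t\|R\psi_G\|dt'$, then yields
\begin{align}
\|\psi(t)-\psi_G(t)\|\le Kg\kappa^3 .
\label{hepp}
\end{align}
Here the quartic term is absorbed if $g\kappa\le1$, and the bound is trivial otherwise.

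\subsection{Squeezed gluon state, decoherence, and von Neumann entropy}

Since $\Sd$ diverges as $g\to0$, we first need to know how an error in the state affects the entropy.
Let $P,Q$ be distributions on $\mathbb Z^N$, each with $\la\sum_j|n_j|\ra\le N\bar n$.
Suppose that $d(P,Q)\equiv\frac12\sum_n|P(n)-Q(n)|\le\delta\le1$.
Then
\begin{align}
|S[P]-S[Q]|\le2N\delta\,\ln\frac{2e(1+\bar n)}{\delta} .
\label{cont}
\end{align}
To see this, put $d=d(P,Q)$ and $(1-d)P_0=\min(P,Q)$, and write $P=(1-d)P_0+dP'$.
The mixing inequalities for entropy give
\begin{align*}
S[P]\le(1-d)S[P_0]+d\,S[P']+d\ln(e/d),\qquad S[Q]\ge(1-d)S[P_0].
\end{align*}
Because $P'\le P/d$, the mean of $\sum_j|n_j|$ under $P'$ is at most $N\bar n/d$.
Comparison with geometric distributions, allowing $\ln2$ for each sign, gives $S[P']\le N\ln[2e(1+\bar n/d)]$.
Exchanging $P$ and $Q$, we obtain Eq.~\eqref{cont} for $\delta=d$, and its right-hand side increases with $\delta$.

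We assume $\kappa\le K/g$, which follows from the hypotheses of Results~1 and 3 below.
Then the mean gluon number of $\psi_G$ is also at most $K/g^2$.
Its number distribution $P_G$ obeys $d(P,P_G)\le\|\psi-\psi_G\|$.
Equations \eqref{apriori}, \eqref{hepp} and \eqref{cont} therefore give
\begin{align}
|\Sd-S[P_G]|\le Kg\kappa^3\ln(1/g).
\label{reduce}
\end{align}

It remains to calculate $S[P_G]$.
We begin with a single mode of real amplitude $\alpha\ge1$.
The fluctuation around $\alpha$ can be represented on $L^2(\mathbb R,dx)$ by $c=x/2+\partial_x$ and $c^\dagger=x/2-\partial_x$.
Since $a^\dagger a\simeq\alpha^2+\alpha x$, one expects the Fock amplitudes to be samples of the wave function in $x$.
To make this precise, define
\begin{align}
(J\varphi)(n,s)=\alpha^{-1/2}\varphi(x),\qquad \alpha^2+\alpha x=n+s,\quad n\in\mathbb Z,\quad 0\le s<1 .
\end{align}
The map $J$ is unitary from $L^2(\mathbb R)$ onto $\ell^2(\mathbb Z)\otimes L^2[0,1)$.
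Let $\Pi$ project on $n\ge0$.
Its range is the Fock space tensored with an auxiliary space.
With $h=1/\alpha$,
\begin{align}
a\,\Pi J\varphi=\Pi J\big[\sqrt{n+1}\,\varphi(x+h)\big],\qquad
a^\dagger\Pi J\varphi=\Pi J\big[\sqrt n\,\varphi(x-h)\big].
\end{align}
For $m=n$ or $n+1$ we have $m=\alpha^2(1+y)$, with $y\ge-1$ and $|y-hx|\le h^2$.
The inequality $|\sqrt{1+y}-1-y/2|\le y^2/2$ gives $\sqrt m=\alpha+x/2+\varrho$ with $|\varrho|\le h(x^2+3/2)$.
Therefore
\begin{align}
(a-\alpha)\Pi J\varphi-\Pi Jc\varphi
=\Pi J\Big\{&\alpha\big[\varphi(x+h)-\varphi(x)-h\varphi'(x)\big]\nonumber\\
&+\frac x2\big[\varphi(x+h)-\varphi(x)\big]+\varrho\,\varphi(x+h)\Big\}.
\end{align}
The same identity holds for $a^\dagger,c^\dagger$ with $h\to-h$.
Taylor's formula with integral remainder now gives
\begin{align}
\|(a-\alpha)\Pi J\varphi-\Pi Jc\varphi\|\le\frac C\alpha\sum_{p+q\le2}\|x^p\partial_x^q\varphi\| ,
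\label{inter}
\end{align}
and likewise for $a^\dagger,c^\dagger$.

We now turn to the $N$ gluon modes and assume
\begin{align}
\varepsilon\equiv\kappa^3\Big(\sum_j|\alpha_j|^{-2}\Big)^{1/2}\le1 .
\label{eps}
\end{align}
This implies $1\le\kappa\le|\alpha_j|$.
Also, Eq.~\eqref{apriori} gives $g\kappa^3\le K\varepsilon$.
The rotation $a_j\to e^{-i\theta_j}a_j$ leaves $P_G$ unchanged and makes every $\alpha_j$ positive.
It multiplies $U$ and $V$ by $e^{-i\Theta}$.
After this rotation, let $\chi(x_1,\dots,x_N)$ be the wave function of $\psi_G$ with its displacement removed.
Equation \eqref{bog} gives $x=Mb+M^*b^\dagger$, so $|\chi|^2$ is the centered Gaussian density with covariance
\begin{align}
\Gamma=MM^\dagger,\qquad M=e^{-i\Theta}U+e^{i\Theta}V^* .
\label{Gamma}
\end{align}
In this equation $U,V$ are the unrotated matrices.
The matrix $\Gamma$ is a diagonal block of the full covariance matrix, whose eigenvalues are $e^{\pm2r_i}$.
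Hence $\kappa^{-2}\le\Gamma\le\kappa^2$.

Let $J$ and $\Pi$ now denote the tensor products over all modes.
Each $x_j$ and $\partial_j$ is linear in $b,b^\dagger$, with coefficient vectors of length at most $\kappa$.
Thus the error in Eq.~\eqref{inter}, for mode $j$ and $\varphi=\chi$, is at most $C\kappa^2/\alpha_j$.
Apply the operators $b_l$ of Eq.~\eqref{bog} to $\Pi J\chi$.
The main term vanishes, since the same combination of $c,c^\dagger$ annihilates $\chi$.
The errors are multiplied by matrices of norm at most $\kappa$, so
\begin{align}
\sum_l\|b_l\,\Pi J\chi\|^2\le C\kappa^6\sum_j\alpha_j^{-2}=C\varepsilon^2 .
\end{align}
The event $n_j<0$ means $x_j<-\alpha_j$, so Chebyshev's inequality gives $\|(1-\Pi)J\chi\|^2\le\sum_j\kappa^2/\alpha_j^2\le\varepsilon^2$.
Since $\sum_lb_l^\dagger b_l\ge1-|\psi_G\ra\la\psi_G|$, the unit vector $J\chi$ lies within $C\varepsilon$ of $\psi_G\otimes\eta$, for some unit vector $\eta$ of the auxiliary space.

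Compare the distributions of $n$ in these two vectors.
In $\psi_G\otimes\eta$ it is $P_G$.
In $J\chi$ it is the distribution $Q$ of the integer parts $\lfloor Y_j\rfloor$ of the Gaussian variables $Y_j=\alpha_j^2+\alpha_jx_j$.
We have thus obtained the limit theorem
\begin{align}
d(P_G,Q)\le C\varepsilon .
\label{llt}
\end{align}

The differential entropy of $Y$ is
\begin{align}
S_Y=\frac12\sum_j\ln(2\pi e|\alpha_j|^2)+\ln|\det M| .
\label{SY}
\end{align}
We have $S_Y\le S[Q]$, because the fractional parts lie in a unit cube and have nonpositive conditional entropy.
For the opposite bound, note that $S[Q]$ is the differential entropy of $Y'=\lfloor Y\rfloor+s'$, with $s'$ independent and uniform in the unit cube.
Write $Y_j'=\alpha_j^2+\alpha_jx_j'$.
Then $|x_j'-x_j|\le1/\alpha_j$, and so $|\Gamma^{-1/2}(x'-x)|\le\varepsilon$.
Positivity of the relative entropy of $Y'$ with respect to $Y$ gives
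\begin{align}
S[Q]-S_Y\le\frac12\left(\big\la|\Gamma^{-1/2}x'|^2\big\ra-N\right)\le\sqrt N\varepsilon+\frac{\varepsilon^2}2 .
\end{align}
The mean of $\sum_j|n_j|$ under $Q$ is at most $K/g^2$.
Equations \eqref{cont} and \eqref{llt} therefore give $|S[P_G]-S_Y|\le K\varepsilon\ln(1/g)$.
The special case $U=1$, $V=0$ shows that the first term of Eq.~\eqref{SY} equals $\Sc$ to the same accuracy.
Together with Eq.~\eqref{reduce}, this proves our main formula.

\begin{result}
In the static and the expanding geometry, at every time at which $\varepsilon\le1$,
\begin{align}
\left|\Sd-\Sc-\Sq\right|\le K\varepsilon\ln(1/g),\qquad
\Sq\equiv\ln\left|\det\left(U+e^{2i\Theta}V^*\right)\right| .
\label{main}
\end{align}
\end{result}

We call $\Sq$ the squeezing term.
It is independent of $g$, and its evaluation needs only the classical solution and the stability matrix already used for Lyapunov spectra~\cite{Iida13}.

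\subsection{Initial conditions and range of validity}

The Glasma initial condition of Ref.~\cite{IKOT} is a $z$-independent McLerran-Venugopalan background plus $z$-dependent classical fluctuations proportional to an amplitude $\Delta$.
As in that work, the entropy is defined for a given classical configuration.
The fluctuations contribute amplitudes of order $\Delta/g$ to the modes with $k_z\ne0$.
Result~1 is therefore suited to $\Delta\gg g$.
The complementary case $\Delta=O(g)$, which includes $\Delta=0$, is treated in Sec.~III.

Consider a fixed classical solution with $\kappa=e^{\lambda_1t+o(t)}$ and $\lambda_1>0$.
Suppose that at the time of decoherence no mode is close to a zero of its amplitude, in the sense that $g|\alpha_j|\ge g^{\delta}$ for some small $\delta>0$.
For
\begin{align}
t\le\frac q{\lambda_1}\ln\frac1g,\qquad 3q+\delta<1,
\label{window}
\end{align}
we have $\varepsilon\le g^{1-3q-\delta-o(1)}$, while $K$ is bounded by a power of $\ln(1/g)$.
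The error in Eq.~\eqref{main} then vanishes as a power of $g$, although perturbations have grown by an unbounded factor.
If $\ln\kappa$ grows like $\sqrt\tau$, as found numerically in the expanding geometry~\cite{RV,PAL}, the range extends to times of order $\ln^2(1/g)$.

\section{Growth of decoherence entropy from Glasma initial condition}

We first discuss the relation between the squeezing term and chaos.
Equation \eqref{BM} gives
\begin{align}
\Sq=\sum_i\ln\cosh r_i+\Phi(w),\qquad \Phi(w)=\ln|\det(1+WZ)| .
\label{split}
\end{align}
Here $W={\rm diag}(w_j)$ with $w_j=e^{2i\theta_j}$, and $Z=V^*U^{-1}=O^*\tanh r\,O^\dagger$ has norm less than one.
The sum in Eq.~\eqref{split} is the increase of the Husimi-Wehrl entropy of $\psi_G$ over that of a coherent state.
It grows like $\Lambda_{\rm KS}t$.
The question is whether $\Phi$ can cancel this growth, as it does for a single mode squeezed exactly along its amplitude.

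Let $D_m$ be $\det(1+WZ)$ with $w_{m+1},\dots,w_N$ set to zero, so that $D_0=1$.
As a function of $w_m$, $D_m$ is affine.
It has no zero in $|w_m|\le1$, because $\|Z\|<1$.
Thus $D_m=D_{m-1}(1+w_m\zeta_m)$, where $|\zeta_m|<1$ and $\zeta_m$ depends only on $w_1,\dots,w_{m-1}$.
It follows that
\begin{align}
\Phi=\sum_{m=1}^N\ln|1+w_m\zeta_m|\le N\ln2 .
\label{mart}
\end{align}

Let an overline denote an average over independent phases $w_j$ at fixed $Z$.
For uniform phases, expand the logarithm in powers of $w_m\zeta_m$.
Given the earlier phases, the $m$th term has mean zero and variance $\frac12\sum_{p\ge1}|\zeta_m|^{2p}/p^2$.
Hence
\begin{align}
\overline\Phi=0,\qquad\overline{\Phi^2}\le\frac{\pi^2}{12}N ,
\label{var}
\end{align}
however strong the squeezing is.
The phase average of $\Sq$ is thus exactly the Husimi-Wehrl increase, and the typical deviation per mode is at most of order $N^{-1/2}$.

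More generally, let each $w_j$ have a density at most $D$ relative to the uniform one.
We use $|1+\rho e^{i\vartheta}|\ge|\sin\vartheta|$ for real $\rho$, and $\int_0^{2\pi}\frac{d\vartheta}{2\pi}|\sin\vartheta|^{-1/2}<2$.
Integrating over $w_N,w_{N-1},\dots$ in turn gives $\overline{e^{-\Phi/2}}\le(2D)^N$.
By Markov's inequality,
\begin{align}
{\rm Prob}(\Phi<-y)\le(2D)^Ne^{-y/2}.
\label{tail}
\end{align}

The phases along a given classical solution are not random.
We can nevertheless apply Eq.~\eqref{tail} to that solution by varying the Fock basis, which is not uniquely fixed in a strong field.
Choose any $0<\sigma_0\le1/2$, however small, and consider the bases generated by
\begin{align}
a_j^\sigma=\frac{a_j+\sigma_ja_j^\dagger}{\sqrt{1-|\sigma_j|^2}},\qquad\sigma_j\in\mathbb C,\quad|\sigma_j|\le\sigma_0 .
\label{basis}
\end{align}
The state $\psi(t)$ is kept fixed.
Result~1 holds in each of these bases, because it allows a Gaussian initial state, and $\varepsilon$ changes only by a bounded factor.

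Let $\alpha_j^\sigma$ be the classical value of $a_j^\sigma$.
The part of $a_j^{\sigma\dagger}a_j^\sigma$ linear in the fluctuation is $\beta_j^*(a_j-\alpha_j)+{\rm h.c.}$, with
\begin{align}
\beta_j=\frac{\alpha_j^\sigma+\sigma_j\alpha_j^{\sigma*}}{\sqrt{1-|\sigma_j|^2}}
=\frac{(1+|\sigma_j|^2)\alpha_j+2\sigma_j\alpha_j^*}{1-|\sigma_j|^2} .
\label{beta}
\end{align}
By Eq.~\eqref{Gamma}, the squeezing term is half the log-determinant of the covariance of these linear parts, minus $\sum_j\ln|\alpha_j^\sigma|$.
With the same $r_i$ and $Z$ as before, it is
\begin{align}
\Sq^\sigma=\sum_i\ln\cosh r_i+\Phi(w^\sigma)+\sum_j\ln\frac{|\beta_j|}{|\alpha_j^\sigma|},\qquad w_j^\sigma=\frac{\beta_j}{\beta_j^*} .
\end{align}
By the first form in Eq.~\eqref{beta}, the last sum is at most $N\,{\rm artanh}\,\sigma_0$ in modulus.

Now draw the $\sigma_j$ independently and uniformly from the disk.
By the second form in Eq.~\eqref{beta}, $\arg\beta_j=\theta_j+\arg(1+\xi_j)$ with $\xi_j=2\sigma_je^{-2i\theta_j}/(1+|\sigma_j|^2)$.
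The variable $\xi_j$ has a bounded density that does not depend on $\theta_j$, and $|\xi_j|\le4/5$.
Polar coordinates around $-1$ show that $\arg(1+\xi_j)$ also has a bounded density.
Thus Eq.~\eqref{tail} holds for $\Phi(w^\sigma)$, with a $D$ that depends only on $\sigma_0$.
Taking $y=4\ln t$, we find
\begin{align}
\int_1^\infty dt\,{\rm Prob}(\Phi<-4\ln t)\le(2D)^N .
\end{align}
By Fubini's theorem, for almost every $\sigma$ the times with $\Phi<-4\ln t$ have finite total length.
Using Eq.~\eqref{mart} and $r-\ln2\le\ln\cosh r\le r$, we arrive at the following statement.

\begin{result}
Fix a classical solution whose amplitudes $\alpha_j(t)$ are nonzero at almost all times.
For almost every basis \eqref{basis}, and for all $t\ge1$ outside a $g$-independent set of finite length,
\begin{align}
\Big|\Sq^\sigma(t)-\sum_ir_i(t)\Big|\le4\ln t+2N .
\end{align}
If the Lyapunov exponents exist, then $\Sq^\sigma=\Lambda_{\rm KS}t+o(t)$ at these times.
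The upper bound $\Sq^\sigma\le\sum_ir_i+2N$ holds for every basis, whenever $\Sq^\sigma$ is defined.
\end{result}

At the end of the range \eqref{window}, the squeezing term is thus $q(\Lambda_{\rm KS}/\lambda_1)\ln(1/g)$ to leading order.
This is of the same order as $\Sc\simeq N\ln(1/g)$, so even the coefficient of the leading logarithm is changed.

The correlations between modes are essential for this rate.
Applying Eqs.~\eqref{hepp} and \eqref{llt} to the marginals shows that a sum of single-mode entropies would contain $\frac12\sum_j\ln\Gamma_{jj}$ in place of $\frac12\ln\det\Gamma$.
If the fastest instability dominates every $\Gamma_{jj}$, that expression grows at the rate $N\lambda_1$ instead of $\Lambda_{\rm KS}$.

Next, we consider $\Delta=0$, in the original basis \eqref{aj}.
Let $L$ be the set of modes with $0<|k_z|<\pi$, and let $L_\pm$ be its halves with positive and negative $k_z$.
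These modes have $\alpha_j=0$ at all times and do not contribute to $\Sc$.
It is well known that vacuum fluctuations can seed their instabilities~\cite{RV,Matsuda}.
We now bound the entropy that results.

The quadratic Hamiltonian conserves $k_z$, so $\psi_G$ factorizes into a state of $L$ and a state of the other modes.
Accordingly $S[P_G]=S_0+S_L$, where $S_0\ge0$ belongs to the modes with $k_z=0,\pi$.
The state of $L$ is a squeezed vacuum in which $k_z$ is paired with $-k_z$,
\begin{align}
\psi_L\propto\exp\Big(\sum_{j\in L_+,\,l\in L_-}Z_{jl}^*\,a_j^\dagger a_l^\dagger\Big)|0\ra .
\end{align}
A singular value decomposition of this block of $Z$ turns $\psi_L$ into a product of two-mode squeezed vacua.
The squeezing parameters $r_i$ of $L$ therefore come in equal pairs.
The reduced state $\rho_+$ of $L_+$ is, in rotated modes, a product of thermal states of mean $\sinh^2r_i$, one for each pair.
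Let $P_+$ be the number distribution of $\rho_+$.
It is a marginal of the distribution of $L$, so $S_L\ge S[P_+]$.
We bound $S[P_+]$ in two ways.

First, no diagonal element of $\rho_+$ exceeds its largest eigenvalue, which is $\prod_{i\in L}(\cosh r_i)^{-1}$.
Hence $S[P_+]\ge\sum_{i\in L}\ln\cosh r_i$.

Second, $\rho_+$ is a mixture of coherent states whose amplitudes $\gamma_j$ are centered complex Gaussian variables with variances $\nu_j=(VV^\dagger)_{jj}$.
By concavity, $S[P_+]$ is at least the average of the corresponding sum of Poisson entropies.
A Poisson distribution of mean $x$ has no probability larger than $(2ex)^{-1/2}$~\cite{BHJ}, so its entropy is at least $\max\{0,\frac12\ln(2ex)\}$.
The mean of $\ln|\gamma_j|^2$ is $\ln\nu_j-\gamma_E$, where $\gamma_E$ is Euler's constant, and $2e^{1-\gamma_E}>3$.
Combining both bounds with Eq.~\eqref{reduce} gives the following.

\begin{result}
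For any $z$-independent background, in either geometry, and for $g\kappa^3\le1$,
\begin{align}
\Sd\ge S_0+\max\Big\{\sum_{i\in L}\ln\cosh r_i,\ \frac12\sum_{j\in L_+}\ln\max(1,3\nu_j)\Big\}-Kg\kappa^3\ln(1/g).
\label{lower}
\end{align}
When the Lyapunov exponents exist, the first entry of the maximum is $\Lambda_Lt+o(t)$, where $\Lambda_L$ is the sum of the positive exponents in $L$.
\end{result}

No generic choice of basis is needed here.
The bound also holds for $\Delta=O(g)$, with the expansion still made around the $\Delta=0$ solution.
Indeed, $\delta A$ then acquires a mean of size at most $K\kappa$, which leaves Eqs.~\eqref{hepp} and \eqref{reduce} intact.
The resulting displacement does not change the spectrum of $\rho_+$.
It can only increase the mean of $\ln|\gamma_j|^2$, since this function is subharmonic.

We now show in an example that $\Lambda_L$ is positive and extensive.
In the static geometry, take the homogeneous longitudinal magnetic field of Ref.~\cite{BSSS},
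\begin{align}
A_{c,x}^1=A_{c,y}^2=\phi(t),\qquad\ddot\phi=-\phi^3,\qquad\phi(0)=\phi_0>0,\quad\dot\phi(0)=0 .
\end{align}
The perturbation $\delta A_x^1=-\delta A_y^2=u(t)e^{ik_zz}$ satisfies Gauss' law and decouples, as in the continuum~\cite{BSSS}.
It obeys the Hill equation
\begin{align}
\ddot u=(\phi^2-\sin^2k_z)\,u .
\label{hill}
\end{align}
Put $f=1-\phi^2/(4\phi_0^2)>0$.
Energy conservation gives $d^2\phi^2/dt^2=\phi_0^4-3\phi^4$, so that
\begin{align}
-\ddot f+\phi^2f=\frac{\phi_0^2}4+\phi^2-\frac{\phi^4}{\phi_0^2}\ge\frac{\phi_0^2}4f .
\end{align}
For any real periodic function $v$, integration by parts over a period then gives
\begin{align}
\int(\dot v^2+\phi^2v^2)=\int\Big[f^2\Big(\frac d{dt}\frac vf\Big)^2+\frac{-\ddot f+\phi^2f}f\,v^2\Big]\ge\frac{\phi_0^2}4\int v^2 .
\end{align}
If $\sin^2k_z<\phi_0^2/4$, we are thus below the lowest periodic eigenvalue.
Equation \eqref{hill} then has a solution $e^{\lambda t}v(t)$ with $\lambda>0$ and $v$ real and periodic~\cite{MW}.
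Inserting it, multiplying by $e^{-\lambda t}v$ and integrating, we find $(\lambda^2+\sin^2k_z)\int v^2=\int(\dot v^2+\phi^2v^2)$.
Hence
\begin{align}
\lambda\ge\sqrt{\phi_0^2/4-\sin^2k_z} .
\end{align}

For general $\vec k$, the linearized equations in units of $\phi_0$ depend on momentum only through $(\sin k_i)/\phi_0$.
The spectral radius of the monodromy matrix is continuous in these parameters.
So there is a numerical constant $c_0>0$ such that every $\vec k$ with $\sum_i\sin^2k_i\le c_0\phi_0^2$ has an exponent of at least $\phi_0/3$.
On large cubic lattices these momenta form a finite fraction of all momenta.
Therefore $\Lambda_L$ is bounded below by a constant times ${\cal V}$, whereas $\lambda_1$ is bounded independently of ${\cal V}$.

In this example only two classical amplitudes are nonzero, and $\Sc=\ln({\cal V}/g^2)+O(1)$ at all times.
At $t=(q/\lambda_1)\ln(1/g)$ with $0<q<1/3$, Result~3 gives
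\begin{align}
\liminf_{g\to0}\frac{\Sd}{\Sc}\ge\frac{q\Lambda_L}{2\lambda_1}\ge{\rm const}\times{\cal V}.
\end{align}

We close with a rough estimate of the size of the effect, which is an extrapolation and not part of the proofs.
Reference~\cite{IKOT} reports $\Sc/{\cal V}\simeq2.3$ at $\Delta=0$ for $t<100$ in lattice units.
Reference~\cite{Iida13} found $\Lambda_{\rm KS}/{\cal V}\approx0.1$ for Glasma-like fields of much lower energy density.
Even at this rate, the omitted entropy would match the reported one at $t\approx20$.

\section{Summary and conclusion}

We have determined the decoherence entropy of the quantum-mechanically evolved gluon state at weak coupling, in both static and expanding geometries.
For highly occupied modes it is the coherent-state entropy of Ref.~\cite{IKOT} plus the squeezing term $\ln|\det(U+e^{2i\Theta}V^*)|$, with an error that vanishes as $g\to0$.
The phase average of this term is the increase of the Husimi-Wehrl entropy of the Gaussian state.
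Along a single classical solution, it grows at the KS rate in almost every Fock basis of the family \eqref{basis}.
One formula thus connects the three measures of entropy production that have been used for the Glasma.

The constancy of the entropy found in Ref.~\cite{IKOT} for $\Delta=0$ is a consequence of the coherent-state assumption.
Whenever the background is unstable to longitudinal perturbations, the exact state produces entropy in the modes with $k_z\ne0$.
We have proved that this production is extensive for a homogeneous magnetic field.

The results have the following limits.
The lattice is fixed as $g\to0$, and the error bounds are not uniform in the volume.
The time range ends before the instabilities saturate.
For one prescribed basis with all modes occupied, we have the formula \eqref{main} and an upper bound on its growth, while equality with the KS rate is proved for almost every basis.
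As in Ref.~\cite{IKOT}, decoherence is assumed to be complete, and all polarizations of the non-compact theory are counted, without imposing Gauss' law on the quantum state.
A gauge-invariant formulation, and an evaluation of $\Sq$ for realistic initial conditions, are needed before the entropy can be compared with that observed in HIC.

\end{document}
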